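\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\title[A Tits alternative for polarized endomorphisms]{A Tits alternative for polarized endomorphisms in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
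We prove that a finitely generated cancellative semigroup of separable polarized endomorphisms of a projective variety either contains a nonabelian free semigroup or embeds in a virtually abelian group. The dimension and the ground field are arbitrary, and wild ramification is allowed. Without cancellativity, we obtain either a free subsemigroup or polynomial growth as soon as there is one finite unramified orbit. The essential case is that of a finite field, where canonical heights give no information. There we attach to the semigroup a substitute for the Tate module of an abelian variety, and we use Frobenius to make the action on it linear.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Tits \cite{Tits}, a finitely generated linear group with no nonabelian free subgroup is virtually solvable. Okni\'nski and Salwa \cite{OS} found the counterpart for semigroups: a finitely generated cancellative semigroup of matrices with no nonabelian free subsemigroup lies in a virtually nilpotent group, and so has polynomially bounded growth.

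Bell, Huang, Peng, and Tucker \cite{BHPT} proved the corresponding growth dichotomy for semigroups of rational functions over $\bC$. They asked whether it holds for polarized endomorphisms of projective varieties, in any dimension and any characteristic \cite[Question 7.2]{BHPT}. They also asked whether the growth bound can be replaced by a statement about the structure of the semigroup.

Let $X$ be a projective variety of dimension $n\ge1$ over a field $k$, with an ample line bundle $L$. Varieties are assumed geometrically integral. An endomorphism $f$ of $X$ is \emph{polarized} by $L$ if $f^*L\cong L^{\otimes d(f)}$ for an integer $d(f)>1$. It is then finite and surjective, and it is \emph{separable} if $k(X)/f^*k(X)$ is separable. Our main result is the analog of the theorem of Okni\'nski and Salwa for such maps.

\begin{thm}\label{main}
Let $X$ be a projective variety over any field, and let $\cS$ be a finitely generated cancellative semigroup of separable endomorphisms of $X$ polarized by $L$. Then either $\cS$ contains a nonabelian free semigroup or $\cS$ embeds in a finitely generated virtually abelian group.
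\end{thm}

In the second case $\cS$ has polynomially bounded growth, and any two of its elements have commuting iterates. For the growth dichotomy, cancellativity can be weakened. A semigroup is \emph{left reversible} if for all $f,g$ there are $u,v$ with $f\circ u=g\circ v$, and \emph{right reversible} if for all $f,g$ there are $u,v$ with $u\circ f=v\circ g$. It is \emph{reversible} if it is both.

\begin{thm}\label{growth}
Let $X$ be a projective variety over any field $k$, and let $\cS$ be a finitely generated semigroup of separable endomorphisms of $X$ polarized by $L$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\cS$ is left reversible;
\item[(ii)] there is a nonempty finite $\cS$-invariant subset of $X(\kbar)$ at whose points the generators of $\cS$ are \'etale.
\end{itemize}
Then $\cS$ contains a nonabelian free semigroup unless its growth is polynomially bounded.
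\end{thm}

This does not settle the question of \cite{BHPT} completely. We do not treat inseparable maps, nor semigroups satisfying neither (i) nor (ii); see Section \ref{further}.

The proof for rational functions in \cite{BHPT} has two steps. A ping-pong argument with canonical heights shows that, in the absence of free subsemigroups, all the maps have the same preperiodic points. Rigidity theorems from complex dynamics then bound the growth. Beaumont \cite{Bea} made the first step uniform, and Noytaptim and Zhong \cite{NZ} gave a freeness criterion on $(\bP^1)^n$. Y.~Zhang \cite{Zha} recently proved the dichotomy for regular polynomial endomorphisms of $\bC^2$, using measure rigidity. In positive characteristic, \cite{BHPT} treats polynomials in one variable whose degrees are prime to the characteristic, and abelian varieties.

Over a finite field, neither of the two steps is available. Every algebraic point is preperiodic for every map, and there is no complex Julia set. We deduce both theorems from this case, where we prove the following linearity statement.

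\begin{thm}\label{linear}
Let $X$ be a projective variety over a finite field, and let $\cS$ be a finitely generated reversible semigroup of separable endomorphisms of $X$ polarized by $L$. Then $\cS$ is cancellative. Its group of fractions has a subgroup $G$ of finite index with finitely many finite-dimensional representations $\rho_i$, over nonarchimedean local fields, such that the following holds. A finitely generated subgroup $H\le G$ is finite whenever $d(H)=\{1\}$ and each $\rho_i(H)$ is bounded.
\end{thm}

Here $d$ is extended to a homomorphism $G\to\bQ_{>0}$. For isogenies of abelian varieties or of Drinfeld modules, such representations come from Tate modules. In general we look for a ``Tate module'' inside the locally compact group
\[ N=\bigcup_{s}\Gal\bigl(\Ks/s^*K\bigr),\qquad K=k(X). \]
Ramification gives a length function on $N$, which $G$ multiplies by the character $d$. The elements of length zero form, up to compact groups, a contraction group. We show that Frobenius has no nontrivial periodic points on it. The structure theory of Gl\"ockner and Willis \cite{GW} then breaks it into vector spaces over local fields.

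The use of ramification in fiber products to study reversible semigroups goes back, for complex rational functions, to Pakovich \cite{Pak}. The way we split off the contraction group is modeled on work of Baumgartner and Willis \cite{BW}. We use two deep results about finite fields: Hrushovski's theorem on twisted fixed points and Deligne's finiteness theorem for $\ell$-adic sheaves.

Section \ref{prelim} collects facts about semigroups, covers, and contraction groups. In Section \ref{orbit} we show that a reversible semigroup over a finite field has a finite unramified orbit. Section \ref{linear-sec} contains the proof of Theorem \ref{linear}. In Section \ref{main-sec} we derive Theorems \ref{main} and \ref{growth} by specialization. Section \ref{further} describes what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Semigroups}
From now on, ``free subsemigroup'' means a nonabelian one. A finitely generated semigroup has \emph{polynomially bounded growth} if the number of products of at most $r$ generators is $O(r^\kappa)$ for some $\kappa$. Having no free subsemigroup passes to subsemigroups and to homomorphic images. A cancellative reversible semigroup embeds in its \emph{group of fractions}, whose elements can be written both as $st^{-1}$ and as $s^{-1}t$ with $s,t$ in the semigroup. Any group that it generates is isomorphic to this one.

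\begin{lem}\label{ore}
A semigroup $\cS$ of polarized endomorphisms with no free subsemigroup is right reversible. If it is cancellative, then it is reversible.
\end{lem}

\begin{proof}
Given $f,g\in\cS$, two distinct words in $f$ and $g$ define the same map. Since the maps are surjective, we may cancel the longest common right factor of these words. Neither remaining word is empty, since a nonempty word has degree greater than one. Thus one ends in $f$ and the other in $g$. Composing on the left with $f$ gives $u\circ f=v\circ g$ with $u,v\in\cS$. If $\cS$ is cancellative, the same argument works on the other side.
\end{proof}

The next lemma is a variant of an observation of Milnor \cite{Mil}.

\begin{lem}\label{commutator}
Let $G$ be a group generated by a finitely generated subsemigroup $T$ with no free subsemigroup. Then $[G,G]$ is finitely generated.
\end{lem}

\begin{proof}
Otherwise some nonzero homomorphism $\chi:G\to\bR$ lies outside the Bieri--Neumann--Strebel invariant of $G$ \cite[Theorem B1]{BNS}. By Brown's description of this invariant \cite{Bro}, $G$ acts on an $\bR$-tree with a fixed end $\xi$ and no invariant line, and $\chi$ is the signed translation length in the direction of $\xi$.

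Choose $t\in T$ with $\chi(t)\ne0$. For large $j$, the numbers $\chi(gt^j)$, where $g$ runs over the generators of $T$, have the same sign as $\chi(t)$. The elements $t$ and $gt^j$ generate $G$, so two of them, say $b$ and $c$, have different axes. Let $p$ be the point at which these axes separate, and let $U$ be the set of points whose ray to $\xi$ passes through $p$. If $b$ and $c$ translate away from $\xi$, then $bU$ and $cU$ are disjoint subsets of $U$. Otherwise the same holds for $b^{-1}$ and $c^{-1}$. In both cases $b$ and $c$ generate a free subsemigroup of $T$, a contradiction.
\end{proof}

\subsection{Varieties over finite fields}
In this subsection $k=\F_q$. The following use of Hrushovski's theorem is due to Fakhruddin \cite{Fak} and Amerik \cite{Ame}.

\begin{lem}\label{periodic}
Let $f$ be a surjective endomorphism of $X$, and let $Z\subsetneq X_{\kbar}$ be closed. Then $f$ has a periodic point in $X(\kbar)$ whose orbit avoids $Z$.
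\end{lem}

\begin{proof}
Enlarge $Z$ so that it is defined over $k$. The points $x$ such that $f(x)$ is a Frobenius conjugate of $x$ are Zariski dense \cite[Corollary 0.3]{Var}. Any such point outside $Z$ will do.
\end{proof}

We also need a Hermite--Minkowski theorem. Hiranouchi \cite{Hir} derived one from Deligne's finiteness theorem, and we give the argument in the form that we require. We write $\omega_Y$ for the canonical Weil divisor class of a normal projective scheme $Y$ over $k$.

\begin{lem}\label{HM}
Suppose that there is a finite separable map $X\to\bP^n$ under which $\cO(1)$ pulls back to a power of $L$. Fix $D\ge1$. A separable closure of $k(X)$ contains only finitely many extensions $F/k(X)$ of degree at most $D$ such that the normalization $Y$ of $X$ in $F$ satisfies $\omega_Y\cdot L^{n-1}\le0$.
\end{lem}

\begin{proof}
The degree $r$ of $\pi:Y\to\bP^n$ is bounded. By the ramification formula, its discriminant divisor $\mathfrak D$ has degree at most $(n+1)r$. As $k$ is finite, we may fix $r$ and $\mathfrak D$. By purity, $V=\pi_*\overline{\bQ}_\ell$ is lisse outside $\mathfrak D$, where $\ell\nmid q$ is a prime.

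Let $\psi:\Gamma\to\bP^n$ be a map from a smooth projective curve whose image is not contained in $\mathfrak D$. We claim that the Swan conductor of $\psi^*V$ is at most $\psi^*\mathfrak D$. We may check this over $\kbar$. The algebra $\pi_*\cO_Y$ is locally free outside a closed set $Z\subset\mathfrak D$ of codimension at least two in $\bP^n$. A general translate of $\psi(\Gamma)$ misses $Z$. So there is a smooth locally closed curve $\Theta\subset\PGL_{n+1}$ through $1$ such that $\theta\psi(\Gamma)$ misses $Z$ for all $\theta\in\Theta\setminus\{1\}$. The pullback of $\pi_*\cO_Y$ to the smooth surface $\Theta\times\Gamma$ is locally free outside a finite set. It extends across this set to a locally free algebra, whose discriminant is the pullback of $\mathfrak D$. Restricting to $\{1\}\times\Gamma$, we obtain an order with discriminant $\psi^*\mathfrak D$ in the algebra of the induced cover of $\Gamma$. The discriminant of the maximal order is no larger, and the claim follows from the conductor--discriminant formula.

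Deligne's theorem \cite[Theorem 2.1 and the sentence following it]{EK} says that only finitely many irreducible lisse sheaves on $\bP^n\setminus\mathfrak D$ have bounded rank, have determinant of bounded order, and satisfy this bound along all curves. It applies to the irreducible summands of $V$. Hence there are finitely many possibilities for the kernel of the monodromy of $V$, that is, for the Galois closure of $F/k(\bP^n)$.
\end{proof}

\subsection{Contraction groups}
An automorphism $\alpha$ of a topological group $C$ is \emph{contractive} if $\alpha^j(c)\to1$ for every $c\in C$. We use the following results of Gl\"ockner and Willis \cite[Proposition 1.1, Lemma 3.5, Theorems A and B]{GW}.

\begin{thm}\label{GW}
Let $C$ be a totally disconnected locally compact group with a contractive automorphism $\alpha$.
\begin{itemize}
\item[(i)] $C$ is an increasing union of compact open subgroups.
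\item[(ii)] Strict subnormal series of closed $\alpha$-stable subgroups of $C$ have bounded length. Each factor of a maximal such series is either some $\bQ_\ell^m$ or a group $\bigoplus_{i<0}F\times\prod_{i\ge0}F$ with $F$ finite and simple.
\item[(iii)] If $C$ is abelian and torsion-free, then it is a finite product of groups $\bQ_\ell^m$.
\end{itemize}
\end{thm}

\section{Construction of an unramified orbit}\label{orbit}

In this section $k$ is finite and $X$ is normal. We let $\cS=\langle g_1,\dots,g_m\rangle$ be a reversible semigroup of separable endomorphisms polarized by $L$. We freely replace $k$ by finite extensions. Every point of $X(\kbar)$ has a finite orbit under $\cS$.

For $s\in\cS$ and $y\in X(\kbar)$, let $e_s(y)$ be the local degree of $s$ at $y$, that is, the degree of the induced extension of strictly henselian local domains. Local degrees multiply under composition. Since $X$ is normal, $e_s(y)=1$ if and only if $s$ is \'etale at $y$. Put
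\[ R_s=\{(y,y')\in (X\times X)(\kbar): s(y)=s(y')\}. \]
A finite surjection from a variety to a normal variety is universally open, so each irreducible component of $R_s$ maps finitely onto $X$.

\begin{lem}\label{marking}
Every minimal nonempty $\cS$-invariant subset of $X(\kbar)$ is permuted by each element of $\cS$. There is such a subset $M$ with the property that each $g_i$ is \'etale at some point of $M$.
\end{lem}

\begin{proof}
Let $M$ be minimal, and choose $s\in\cS$ with $|s(M)|$ as small as possible. Then $s(v(M))=s(M)$ for all $v\in\cS$. Given $g\in\cS$, choose $v,v'$ with $g\circ s\circ v=s\circ v'$. It follows that $g(s(M))=s(M)$. Hence $s(M)=M$ and $g(M)=M$.

Now let $u=g_1\circ\cdots\circ g_m$. By Lemma \ref{periodic}, $u$ is \'etale along the orbit of some periodic point $x$. Let $M$ be a minimal invariant subset of $\cS x$. Let $u_0$ be an iterate of $u$ that fixes $x$ and each point of $M$. Choose $s\in\cS$ with $y=s(x)\in M$, and choose $w,w'\in\cS$ with
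\[ w\circ s\circ u_0=w'\circ s. \]
Comparing local degrees at $x$ gives $e_w(y)=e_{w'}(y)$. There is also a $z\in M$ with $s(z)=y$, and comparing local degrees at $z$ now gives $e_{u_0}(z)=1$. Since each $g_i$ occurs in $u_0$, each $g_i$ is \'etale at a point of $M$.
\end{proof}

The set $M$ may contain critical points. It is nevertheless enough to recognize the diagonal among the components of all the $R_s$, and this gives the next lemma.

\begin{lem}\label{cofinal}
There is an $a\in\cS$ with the following property. For each $s\in\cS$ there are an integer $j\ge1$ and a finite endomorphism $t$ of $X$ such that $a^j=t\circ s$.
\end{lem}

\begin{proof}
Take $M$ as in Lemma \ref{marking}. We first claim that if $w\in\cS\cup\{\mathrm{id}\}$, and $\Gamma\subset R_w$ is an irreducible closed set of dimension $n$ containing $(z,z)$ for every $z\in M$, then $\Gamma$ is the diagonal. This is clear for $w=\mathrm{id}$. If $w=w'\circ g_i$, then $(g_i\times g_i)(\Gamma)\subset R_{w'}$ satisfies the same hypotheses, because $g_i(M)=M$. By induction on the length of $w$ it is the diagonal, so $\Gamma\subset R_{g_i}$. If $g_i$ is \'etale at $z\in M$, then $R_{g_i}$ agrees with the diagonal near $(z,z)$. This proves the claim.

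Enlarge $k$ so that $M$ and all the sets $g_i^{-1}(M)$ lie in $X(k)$. Choose $a\in\cS$ with $|a(X(k))|$ minimal. Every element of $\cS$ is injective on $a(X(k))$. By right reversibility, two points of $X(k)$ that are identified by some element of $\cS$ are therefore identified by $a$.

Let $\cS^+$ be the set of finite $k$-endomorphisms $t$ such that $t(M)=M$ and $w\circ t\in\cS$ for some $w\in\cS$. It contains the identity. We will show that for $t\in\cS^+$ and $g\in\{g_1,\dots,g_m\}$ we have
\begin{equation}\label{divide}
a\circ t=t'\circ g\quad\text{for some }t'\in\cS^+.
\end{equation}
The lemma follows from this by induction on the length of $s$.

By right reversibility, there are $w,w',w''\in\cS$ with $w\circ t\in\cS\circ g$ and $w'\circ a=w''\circ w$. Then $w'\circ a\circ t\in\cS\circ g$. Let $\Gamma$ be a component of $R_g$, and let $\Gamma'$ be its image under $(a\circ t)\times(a\circ t)$, so that $\Gamma'\subset R_{w'}$. For each $y\in M$ there is a point $(y,y')\in\Gamma$, and $y'\in X(k)$. The points $t(y),t(y')\in X(k)$ are identified by $w$, and hence by $a$. As $a(t(M))=M$, we see that $\Gamma'$ contains $(z,z)$ for all $z\in M$. By the claim, $\Gamma'$ is the diagonal.

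Thus $a\circ t$ is constant on the fibers of $g$. Since $g$ is separable, $(a\circ t)^*k(X)\subset g^*k(X)$. Since the maps are finite and $X$ is normal, $a\circ t=t'\circ g$ for a finite $k$-morphism $t'$. We have $t'(M)=t'(g(M))=M$. Canceling $g$ from $w'\circ t'\circ g\in\cS\circ g$ gives $w'\circ t'\in\cS$. This proves \eqref{divide}.
\end{proof}

Call a prime divisor $D$ of $X_{\kbar}$ \emph{exceptional} for $a$ if it is periodic under $a$ and some iterate of $a$ fails to be \'etale over its generic point. Such a divisor lies in the forward orbit of a component of the ramification divisor of $a$. So there are finitely many of them, and they do not change when $a$ is replaced by an iterate.

\begin{prop}\label{good}
There are a finite set $M$ of smooth points of $X(\kbar)$, a point $x\in M$, and an element $a\in\cS$ as in Lemma \ref{cofinal} such that
\begin{itemize}
\item[(i)] $\cS$ acts transitively on $M$ by permutations, and every element of $\cS$ is \'etale at every point of $M$;
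\item[(ii)] $a(x)=x$, and $x$ lies on no divisor that is exceptional for $a$.
\end{itemize}
\end{prop}

\begin{proof}
Take $a$ as in Lemma \ref{cofinal}. By Lemma \ref{periodic}, it has a periodic point $x$ whose orbit avoids the singular locus of $X$, the locus where $a$ is not \'etale, and the exceptional divisors. Replace $a$ by an iterate that fixes $x$. The equations $a^j=t\circ s$ show that $e_s(x)=1$ for every $s\in\cS$. So the points of $\cS x$ are smooth, and every element of $\cS$ is \'etale at each of them.

Let $M$ be a minimal invariant subset of $\cS x$, and choose $s$ with $s(x)\in M$. By Lemma \ref{marking}, $s(x)=s(z)$ for some $z\in M$. Then $x=a^j(x)=a^j(z)\in M$ for some $j$. Hence $M=\cS x$.
\end{proof}

\section{Proof of Theorem \ref{linear}}\label{linear-sec}

Finite surjective endomorphisms lift uniquely to the normalization, so we may assume that $X$ is normal. Take $M$, $x$, and $a$ as in Proposition \ref{good}. Enlarge $k=\F_q$ so that $M\subset X(k)$, and so that a general linear projection provides the map $X\to\bP^n$ required in Lemma \ref{HM}.

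The semigroup $\cS$ acts faithfully by automorphisms on the formal neighborhood of $M$. So it is cancellative, and the group generated by these automorphisms is its group of fractions. Let $G$ be the stabilizer of $x$ in this group. It has finite index. Because $\cS$ is reversible and permutes $M$ transitively, the semigroup $\cT=\{s\in\cS:s(x)=x\}$ is reversible and $G$ is its group of fractions.

Let $K=k(X)$. Let $O=\kbar[[z_1,\dots,z_n]]$ be the completed local ring of $X_{\kbar}$ at $x$, where the coordinates $z_i$ are defined over $k$, and let $\Omega\supset K$ be its fraction field. We regard the elements of $G$ as automorphisms of $\Omega$ by pullback, and we multiply them as such. This reverses the order of multiplication, which does not affect the theorem. An element $s^{-1}t$ of $G$ that fixes $K$ pointwise is trivial, since then $s=t$. Let $\varphi$ be the automorphism of $\Omega$ that raises coefficients to the $q$-th power. It fixes $K$ and commutes with $G$.

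We have $sK\subset K$ for $s\in\cT$, and Lemma \ref{cofinal} says that $a^jK\subset sK$ for large $j$. Writing $g\in G$ as $ts^{-1}$, we obtain
\begin{equation}\label{absorb}
ga^jK\subset K\quad\text{for each $g\in G$ and all sufficiently large $j$.}
\end{equation}

\subsection{A length function on a Galois group}
Let $\Ks$ be the separable closure of $K$ in an algebraic closure of $\Omega$. Define
\[ K_\infty=\bigcup_{s\in\cT}s^{-1}K,\qquad N=\bigcup_{s\in\cT}\Gal(\Ks/sK)=\bigcup_{j\ge0}\Gal(\Ks/a^jK). \]
The unions are directed, because $\cT$ is reversible. The field $K_\infty$ is the compositum of all the fields $gK$ with $g\in G$, so $G$ preserves it. We make $N$ a totally disconnected locally compact group by declaring the profinite groups $\Gal(\Ks/a^jK)$ to be open.

Let $\Lambda$ be the group of automorphisms of $\Ks$ that restrict to an element of $G$ on $K_\infty$. It is an extension of $G$ by $\Gal(\Ks/K_\infty)$. We view $d$ as a character of $\Lambda$. The group $\Lambda$ normalizes $N$ and acts on it by continuous automorphisms.

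Call a subfield $F\subset\Ks$ \emph{admissible} if it is a finite extension of $sK$ for some $s\in\cT$. The field $sK$ is the function field of a copy of $X$, which we equip with the ample $\bQ$-divisor class $L/d(s)$. Let $X_F$ be the normalization of this copy in $F$, and let $L_F$ be the pullback of $L/d(s)$. By reversibility, neither depends on $s$. Put
\[ c(F)=\frac{\omega_{X_F}\cdot L_F^{n-1}}{L_F^{n}}. \]
An element $\sigma\in N$ induces an isomorphism $(X_{\sigma F},L_{\sigma F})\cong(X_F,L_F)$. An element $\lambda\in\Lambda$ induces an isomorphism
\begin{equation}\label{models}
(X_{\lambda F},\,d(\lambda)L_{\lambda F})\cong(X_F,L_F).
\end{equation}
Indeed, this follows from the definitions for lifts of elements of $\cT$, and these generate $\Lambda$. Therefore
\begin{equation}\label{scale}
c(\sigma F)=c(F),\qquad c(\lambda F)=d(\lambda)c(F).
\end{equation}

If $F\subset F'$, then $c(F')-c(F)=R\cdot L_{F'}^{n-1}/L_{F'}^n$, where $R$ is the effective divisor defined by the different of $X_{F'}\to X_F$. Thus $c$ is increasing. Moreover,
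\begin{equation}\label{submodular}
c(F_1F_2)-c(F_2)\le c(F_1)-c(F_0)\quad\text{if }F_0\subset F_1\cap F_2,
\end{equation}
because the different of $F_1F_2/F_2$ divides the pullback of the different of $F_1/F_0$. To see this, work over the discrete valuation rings of prime divisors. The base change of the maximal order of $F_1$ is an order in $F_1\otimes_{F_0}F_2$. Its dual under the trace form is the base change of the inverse different, and it contains the dual of the maximal order. No tameness is needed.

For any subfield of $\Ks$ that contains an admissible field, define $c$ to be the supremum of its values on admissible subfields. Monotonicity, \eqref{scale}, and \eqref{submodular} (written without subtractions) remain true. Since $c(K)\le c(s^{-1}K)=c(K)/d(s)$ for $s\in\cT$, we have
\[ c(K)\le0,\qquad c(K_\infty)=0. \]
For $\sigma\in N$ we now define
\[ \|\sigma\|=c(K_\infty\cdot\sigma K_\infty)\ge0. \]

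\begin{lem}\label{length}
The function $\|\cdot\|$ is finite and continuous on $N$. For $\sigma,\tau\in N$ and $\lambda\in\Lambda$ we have
\[ \|\sigma^{-1}\|=\|\sigma\|,\qquad\|\sigma\tau\|\le\|\sigma\|+\|\tau\|,\qquad\|\lambda\sigma\lambda^{-1}\|=d(\lambda)\|\sigma\|. \]
\end{lem}

\begin{proof}
The two equalities follow from \eqref{scale}. For the inequality, apply \eqref{submodular} with $F_0=\sigma K_\infty$, $F_1=K_\infty\cdot\sigma K_\infty$, and $F_2=\sigma K_\infty\cdot\sigma\tau K_\infty$. If $\sigma$ fixes $gK$ pointwise, where $g\in G$, then \eqref{submodular} with $F_0=gK$ gives $\|\sigma\|\le d(g)|c(K)|$. Taking $g=a^j$ with $j$ large proves finiteness. Taking $g=a^{-j}$ proves continuity at $1$, and hence everywhere.
\end{proof}

It follows that $N_0=\{\sigma\in N:\|\sigma\|=0\}$ is a closed subgroup of $N$. It contains $\Gal(\Ks/K_\infty)$ and is normalized by $\Lambda$. Let $E$ be the compositum of the fields $\sigma K_\infty$ with $\sigma\in N_0$. Both $N_0$ and $\Lambda$ preserve $E$; in particular, $E/K_\infty$ is Galois. Repeated use of \eqref{submodular} with $F_0=K_\infty$ shows that $c(E)=0$.

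\subsection{Stable subfields}
Let $\Lambda^+=\{\lambda\in\Lambda:\lambda K\subset K\}$. Call a field $Y$ \emph{stable} if $K\subset Y\subset E$, $[Y:K]<\infty$, and $\lambda Y\subset Y$ for all $\lambda\in\Lambda^+$. The group $\Gal(\Ks/K_\infty)$ lies in $\Lambda^+$ and so preserves $Y$. Hence $gY$ is well defined for $g\in G$. By \eqref{absorb},
\begin{equation}\label{absorbY}
a^jY\subset gY\quad\text{for each $g\in G$ and all sufficiently large $j$.}
\end{equation}
The field $K_\infty\cdot a^jY$ lies in $K_\infty Y$ and has the same degree over $K_\infty$, so
\begin{equation}\label{same}
K_\infty\cdot a^jY=K_\infty Y\quad\text{for all }j\ge0.
\end{equation}

\begin{lem}\label{stable}
The field $E$ is the directed union of its stable subfields, and $K_\infty=\bigcup_{j\ge0}a^{-j}K$.
\end{lem}

\begin{proof}
Let $F\subset E$ be a finite extension of $K$. For $\lambda\in\Lambda^+$, the field $K\cdot\lambda F$ has degree at most $[F:K]$ over $K$, and $c(K\cdot\lambda F)\le c(E)=0$. By Lemma \ref{HM} there are only finitely many such fields. Their compositum $Y$ is stable and contains $F$.

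If $F\subset K_\infty$, then $Y\subset K_\infty$, so $sY\subset K$ for some $s\in\cT$. By \eqref{absorbY}, $a^jY\subset K$ for large $j$.
\end{proof}

\begin{lem}\label{unramified}
We have $E\subset\Omega$.
\end{lem}

\begin{proof}
Let $Y$ be stable. The fields $K\cdot a^jY$ decrease with $j$, so they are eventually equal to a field $Y'$. By \eqref{same} it suffices to prove that $Y'\subset\Omega$. For a lift $\lambda\in\Lambda$ of $a$ we have $Y'=K\cdot\lambda Y'$, and comparing degrees gives $Y'\cong K\otimes_{aK}\lambda Y'$. In other words, the cover $X_{Y'}\to X$ is the normalization of its own pullback by $a$.

Let $\mathcal B$ be the finite set of prime divisors of $X_{\kbar}$ over whose generic points this cover is not \'etale. If $D\in\mathcal B$, then $a(D)\in\mathcal B$. The converse holds when $a$ is \'etale at the generic point of $D$. Suppose that some member of $\mathcal B$ passes through $x$. Since $a(x)=x$, some periodic member $D$ of $\mathcal B$ also passes through $x$. By Proposition \ref{good}(ii), $D$ is not exceptional. So $(a^j)^*D$ is reduced for every $j$, and all its components belong to $\mathcal B$. This is impossible, since its degree with respect to $L$ is $d(a)^j\deg D$.

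By purity, $X_{Y'}\to X$ is therefore \'etale over the smooth point $x$. It splits completely over $O$, and so $Y'\subset\Omega$.
\end{proof}

The automorphisms of $\Ks\cap\Omega$ induced by $G$ and by $\varphi$ extend to elements of $\Lambda$. So $G$ and $\varphi$ act on $E$, and their actions commute. Note that $\varphi$ acts as an element of the profinite group $B_0=\Gal(E/K_\infty)$.

\subsection{The contraction group}
Let $B=N_0/\Gal(\Ks/E)$, viewed as a group of automorphisms of $E$. It is totally disconnected and locally compact. It contains $B_0$, and $G$ normalizes both $B$ and $B_0$. For an admissible $F\subset E$, let $B(F)$ be the compact open subgroup of $B$ that fixes $F$ pointwise. By Lemma \ref{stable}, the groups $B(Y)$ with $Y$ stable form a basis of neighborhoods of $1$. Our substitute for the Tate module is
\[ C=\bigcap_{Y\text{ stable}}C_Y,\qquad\text{where}\quad C_Y=\bigcup_{j\ge0}B(a^jY). \]
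Let $\alpha$ be the automorphism $b\mapsto a^{-1}ba$ of $B$.

\begin{prop}\label{split}
The group $C$ is a closed subgroup of $B$, normalized by $G$ and by $B_0$, and $\alpha$ is contractive on it. Multiplication $C\times B_0\to B$ is a homeomorphism.
\end{prop}

\begin{proof}
Each $C_Y$ is an increasing union of open subgroups, so it is an open and closed subgroup. It is normalized by $B_0$, which preserves each $a^jY$. It is normalized by $G$, since $gB(a^jY)g^{-1}=B(ga^jY)\subset C_Y$ by \eqref{absorbY}. If $b\in C_Y$, then $\alpha^j(b)\in B(Y)$ for large $j$. This proves the first assertion.

An element of $C\cap B_0$ fixes every stable field by \eqref{same}, so it is trivial. Now let $b\in B$, say $b\in B(a^iK)$. Then $\alpha^j(b)\in B(a^{i-j}K)$. By Lemma \ref{stable}, these compact groups decrease to $B_0$ as $j\to\infty$. Given a stable $Y$, they therefore lie in the open set $B(Y)B_0$ for large $j$. Hence $b\in C_YB_0$. The sets $\{u\in B_0:bu^{-1}\in C_Y\}$ are thus nonempty and closed, and they decrease as $Y$ grows. By compactness they have a common point, so $b\in CB_0$.

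Multiplication is thus a continuous bijection. It is proper because $C$ is closed and $B_0$ is compact.
\end{proof}

\begin{lem}\label{aperiodic}
No nontrivial element of $C$ commutes with $\varphi^r$ for any $r\ge1$.
\end{lem}

\begin{proof}
Since $X(\F_{q^r})$ is finite, there is a $j_0$ such that every point of $X(\F_{q^r})$ that is sent to $x$ by an iterate of $a$ is sent to $x$ by $a^{j_0}$. We claim that every $b\in B$ commuting with $\varphi^r$ lies in $B(a^{j_0}K)$.

The inclusion $K\subset\Omega$ is a point $\xi_0\in X(O)$ reducing to $x$. The restriction of $b$ to $K$ is a point $\xi\in X(\Omega)$, by Lemma \ref{unramified}. For some $j\ge j_0$, the element $b$ fixes $a^jK$, which means that $a^j(\xi)=a^j(\xi_0)$. Since $a^j$ is finite and $O$ is normal, $\xi\in X(O)$. The point $\xi$ is fixed by $\varphi^r$, so its reduction $y$ lies in $X(\F_{q^r})$. We have $a^j(y)=x$, and hence $a^{j_0}(y)=x$. The points $a^{j_0}(\xi)$ and $a^{j_0}(\xi_0)$ thus both reduce to $x$, and they have the same image under $a^{j-j_0}$, which is \'etale at $x$. So they are equal. This proves the claim.

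If $b\in C$ commutes with $\varphi^r$, then so does $a^iba^{-i}$ for every $i$. By the claim, $b$ fixes $a^{j_0-i}K$ for every $i$. So $b\in C\cap B_0=\{1\}$.
\end{proof}

\subsection{Linearization}
We now also write $\varphi$ for conjugation by $\varphi$ on $C$. As $\varphi$ lies in the profinite group $B_0$, we have $\varphi^{r!}(b)\to b$ for all $b\in C$. So the following proposition applies to $C$.

\begin{prop}\label{series}
Let $C$ be a totally disconnected locally compact group, and let $G$ be a group acting on $C$ by continuous automorphisms, one of which, $\alpha$, is contractive. Let $\varphi$ be an automorphism of $C$ that commutes with $G$, has no periodic point other than $1$, and satisfies $\varphi^{r!}(b)\to b$ for all $b\in C$. Then $C$ has a finite series of closed normal $G$-invariant subgroups whose factors are finite-dimensional vector spaces over nonarchimedean local fields, on which $G$ acts linearly.
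\end{prop}

\begin{proof}
We use induction on the bound in Theorem \ref{GW}(ii). Suppose that $C\ne1$. Let $A$ be minimal among the nontrivial closed normal subgroups of $C$ that are invariant under $G$ and $\varphi$.

We first show that $A$ is abelian. Take a maximal subnormal series of closed $\alpha$-stable subgroups of $A$. If its bottom factor is nonabelian, then $A$ has a finite nonabelian simple subnormal subgroup $F$. We have $\varphi^{r!}(F)\ne F$ for all $r$, since otherwise the elements of $F$ would be periodic. Distinct nonabelian simple subnormal subgroups of a group commute with each other \cite[Section 13.3]{Rob}. Letting $r\to\infty$, we find that $F$ is abelian, a contradiction.

So $A$ has a nontrivial abelian subnormal subgroup. The subgroup generated by all such subgroups is the Baer radical of $A$, which is characteristic and locally nilpotent \cite[Section 12.2]{Rob}. By minimality it is dense in $A$. Every finite discrete quotient of $A$ is therefore nilpotent, and by Theorem \ref{GW}(ii) the top factor of our series is abelian. Hence $\overline{[A,A]}\ne A$. By minimality, $A$ is abelian, and we write it additively.

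For each $r\ge1$, the endomorphism $\varphi^r-1$ of $A$ is injective. If $A$ is torsion-free, then $A\cong\bQ_\ell^m$ by Theorem \ref{GW}(iii) and minimality. All continuous endomorphisms of $A$ are then linear, and $\varphi^r-1$ is bijective.

If $A$ has torsion, then by minimality it has prime exponent $\ell$. Any contractive automorphism $\beta$ makes $A$ a topological vector space over $\F_\ell((t))$, with $t$ acting as $\beta$. This space is locally compact, hence finite-dimensional, and continuous endomorphisms that commute with $\beta$ are linear. First take $\beta=\alpha$. Then $\varphi$ is linear, so $\varphi^r-1$ is bijective for all $r$. Also $\varphi^{r!}-1\to0$, so $\varphi^{r!}-1$ is a contractive automorphism for large $r$. Now take this automorphism as $\beta$. It commutes with $G$, so $G$ acts linearly for the resulting structure.

It remains to check that $\varphi$ has no nontrivial periodic point on $C/A$. Suppose that $\varphi^r(b)=bv$ with $v\in A$. Choose $w\in A$ with $w-\varphi^r(w)=v$. Then $\varphi^r(bw)=bw$, so $bw=1$ and $b\in A$. The induction hypothesis therefore applies to $C/A$.
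\end{proof}

We let $\rho_i$ be the representations of $G$ on the factors of this series.

\subsection{Bounded subgroups}
Let $H\le G$ be a finitely generated subgroup such that $d(H)=\{1\}$ and each $\rho_i(H)$ is bounded. Fix a finite symmetric generating set $\Sigma$ of $H$.

\begin{lem}\label{bounded}
Every compact subset of $C$ lies in a compact $H$-invariant subgroup.
\end{lem}

\begin{proof}
We use induction on the length of the series. Let $A$ be its smallest nontrivial term, and let $Q\subset C$ be compact. By induction, the image of $Q$ lies in a compact $H$-invariant subgroup $\overline W$ of $C/A$. Choose a compact set that contains $Q$ and has image $\overline W$. By Theorem \ref{GW}(i), the closed subgroup $W$ that it generates is compact. There is a compact set $A_0\subset A$ such that $h(W)\subset WA_0$ for all $h\in\Sigma$.

Since $A$ is abelian, $\overline W\rtimes H$ acts on $A$. The orbit of $A_0$ is bounded, because $\overline W$ is compact and $H$ acts on $A$ through a bounded group. So this orbit generates a subgroup of $A$ with compact closure $A_1$, invariant under $W$ and $H$. Then $WA_1$ is a compact $H$-invariant subgroup containing $Q$.
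\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
We must show that $H$ is finite. By Lemma \ref{bounded}, $H$ normalizes a compact open subgroup $C_1$ of $C$. By Proposition \ref{split}, $C_1B_0$ is compact and open in $B$. Let $Q$ be its preimage in $N_0$, and choose a compact open subset $Q'$ of $N$ with $Q'\cap N_0=Q$. For $\epsilon>0$ put
\[ Q_\epsilon=\{\sigma\in Q':\|\sigma\|\le\epsilon\}. \]
By Lemma \ref{length}, these are compact neighborhoods of $Q$ in $N$, and their intersection is $Q$.

For each $h\in\Sigma$, extend the action of $h$ on $E$ to an element $\lambda_h\in\Lambda$. Conjugation by $\lambda_h$ preserves $Q$. So for small $\epsilon$ we have $\lambda_hQ_\epsilon\lambda_h^{-1}\subset Q'$ for all $h\in\Sigma$. Since $d(h)=1$, conjugation by $\lambda_h$ also preserves $\|\cdot\|$. Therefore
\[ \lambda_hQ_\epsilon\lambda_h^{-1}\subset Q_\epsilon\quad\text{for all }h\in\Sigma. \]

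The subgroup $W$ generated by $Q_\epsilon$ is open and contains $\Gal(\Ks/K_\infty)$. As $Q_\epsilon$ is compact, $W$ lies in $\Gal(\Ks/a^jK)$ for some $j$. So the fixed field $F$ of $W$ is admissible, and $a^jK\subset F\subset K_\infty$. We have $hF\supset F$ for all $h$ in the symmetric set $\Sigma$, so $H$ preserves $F$.

By \eqref{models}, $H$ acts on $X_F$ by $k$-automorphisms preserving the ample class $L_F$. Such automorphisms are the $k$-points of a group scheme of finite type, so there are finitely many of them. The action is faithful: if $h$ fixes $a^jK$ pointwise, then $a^{-j}ha^j$ fixes $K$ pointwise and is trivial. Hence $H$ is finite.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{growth}}\label{main-sec}

We begin with finite fields.

\begin{prop}\label{finite}
Let $\cS$ be as in Theorem \ref{linear}, and suppose that $\cS$ has no free subsemigroup. Then its group of fractions is virtually abelian.
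\end{prop}

\begin{proof}
Every subgroup $G'$ of finite index in the group of fractions is generated by a finitely generated subsemigroup of $\cS$. Indeed, $G'$ is finitely generated. If $s^{-1}t\in G'$ with $s,t\in\cS$, choose $j\ge2$ with $s^j\in G'$. Then $s^{-1}t=(s^j)^{-1}(s^{j-1}t)$ is a quotient of elements of $\cS\cap G'$.

Let $G$ and $\rho_i$ be as in Theorem \ref{linear}. Each $\rho_i(G)$ is generated by a finitely generated semigroup of invertible matrices with no free subsemigroup. It is therefore virtually nilpotent \cite[Theorem 1]{OS}. By the Lie--Kolchin theorem, there is a subgroup $G_1$ of finite index in $G$ such that each $\rho_i(G_1)$ can be put in triangular form over a finite extension of the local field.

Let $H=[G_1,G_1]$. By Lemma \ref{commutator}, $H$ is finitely generated. We have $d(H)=\{1\}$, and each $\rho_i(H)$ is unitriangular. A finitely generated unitriangular group over a nonarchimedean local field is bounded, since conjugation by a diagonal matrix makes its generators integral. By Theorem \ref{linear}, $H$ is finite. A finitely generated group with finite commutator subgroup has a center of finite index, so $G_1$ is virtually abelian.
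\end{proof}

Now let $\cS$ be a finitely generated semigroup of endomorphisms polarized by $L$, over any field, with no free subsemigroup. We may assume that $k$ is finitely generated. By \cite[Theorem 1.3]{BHPT}, all elements of $\cS$ have the same set $\mathcal P\subset X(\kbar)$ of preperiodic points. The set $\mathcal P$ is Zariski dense \cite[Theorem 5.1]{Fak}. By the theorems of Northcott and Moriwaki \cite[Theorems 3.3 and 3.4]{BHPT}, it has only finitely many points over each finite extension of $k$.

\begin{lem}\label{specialize}
Let $\cS$ be a finitely generated semigroup of separable endomorphisms of $X$ polarized by $L$, with no free subsemigroup. Then there is a homomorphism, with fibers of bounded size, from $\cS$ onto a semigroup of the same kind over a finite field.
\end{lem}

\begin{proof}
After normalizing over $\kbar$ and enlarging $k$, we may assume that $X$ is geometrically normal. Spread out $X$, $L$, and the generators of $\cS$ to a flat projective scheme $\mathcal X$ over a finitely generated domain with fraction field $k$. After shrinking the base, the fibers are geometrically normal and integral, and the generators are finite, separable, and polarized on each fiber. Fix a closed fiber. Its ground field is finite. We show that restriction to it has bounded fibers.

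Suppose that $s,t\in\cS$ have the same restriction. By Lemma \ref{ore}, there is a relation $w=u\circ s=v\circ t$ in $\cS$. Let $V$ be the spectrum of the local ring of $\mathcal X$ at the generic point of the closed fiber. Every element of $\cS$ induces a finite \'etale map $V\to V$. So $V\times_sV$ and $V\times_tV$ are open and closed subschemes of the semilocal scheme $V\times_wV$. They have the same closed points, so they are equal. Passing to generic points gives $s^*k(X)=t^*k(X)$. Since $X$ is normal, $t=\theta\circ s$ for a $k$-automorphism $\theta$ of $X$.

We have $d(s)=d(t)$, so $\theta$ preserves the numerical class of $L$. Also $\theta(\mathcal P)=\mathcal P$, since $s$ and $t$ both map $\mathcal P$ onto itself. It remains to see that only finitely many $k$-automorphisms have these two properties. Those with the first property belong to a group scheme of finite type. As $\mathcal P$ is dense, they are determined by their values on some finite subset of $\mathcal P$. If this subset lies in $X(k')$, with $k'/k$ finite, then the values lie in the finite set $\mathcal P\cap X(k')$.
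\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of Theorem \ref{growth}(i)]
Suppose that $\cS$ has no free subsemigroup. Under either hypothesis, $\cS$ is reversible by Lemma \ref{ore}. The quotient $\overline{\cS}$ given by Lemma \ref{specialize} is then reversible and has no free subsemigroup. By Theorem \ref{linear} and Proposition \ref{finite}, it embeds in a finitely generated virtually abelian group. Since $\cS\to\overline{\cS}$ has bounded fibers, $\cS$ has polynomially bounded growth.

Suppose that $\cS$ is cancellative, and consider the induced map of groups of fractions. If $h_1,\dots,h_r$ are distinct elements of its kernel, there is an $s\in\cS$ such that all the $h_is$ lie in $\cS$. They lie in a single fiber of $\cS\to\overline{\cS}$, so $r$ is bounded. Thus the group of fractions of $\cS$ has a finitely generated subgroup of finite index with finite commutator subgroup, and it is virtually abelian.
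\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}(ii)]
Suppose that $\cS$ has no free subsemigroup. Let $M$ be a minimal nonempty invariant subset of the given finite set, and fix $x\in M$. For each $y\in M$, choose $p_y,q_y\in\cS$ with $p_y(x)=y$ and $q_y(y)=x$. Let $\cS'$ be generated by the maps $q_y\circ p_y$ and $q_{g(y)}\circ g\circ p_y$, where $y\in M$ and $g$ is a generator of $\cS$. Then $\cS'$ acts faithfully by automorphisms on the formal neighborhood of $x$, so it is cancellative. By Lemma \ref{ore} and Theorem \ref{main}, these automorphisms generate a virtually abelian group $G'$.

The finitely many germs
\[ p_{g(y)}^{-1}\circ g\circ p_y=(q_{g(y)}\circ p_{g(y)})^{-1}\circ(q_{g(y)}\circ g\circ p_y) \]
lie in $G'$. If $s\in\cS$ is a word of length $r$, then $p_{s(x)}^{-1}\circ s\circ p_x$ is a product of $r$ of them. This germ and the point $s(x)\in M$ determine $s$. Since $G'$ has polynomial growth, the growth of $\cS$ is polynomially bounded.
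\end{proof}

We record two consequences in which no algebraic condition is imposed on the semigroup.

\begin{cor}
Let $f$ and $g$ be endomorphisms of $X$ polarized by $L$, over any field, and suppose that both are \'etale at a common fixed point. Then either $\langle f,g\rangle$ contains a free subsemigroup, or $f^j\circ g^j=g^j\circ f^j$ for some $j\ge1$.
\end{cor}

\begin{proof}
The maps are separable, and $\langle f,g\rangle$ embeds in a group of germs. Apply Theorem \ref{main}.
\end{proof}

\begin{cor}\label{etale}
Let $\cS$ be generated by finitely many endomorphisms of $X$ polarized by $L$, over any field. Suppose that there is a nonempty open set $U\subset X$ that each generator maps to itself, and on which each generator is \'etale. Then $\cS$ contains a free subsemigroup unless its growth is polynomially bounded.
\end{cor}

\begin{proof}
If there is no free subsemigroup, then $\mathcal P$ meets $U$, and each point of $\mathcal P$ has a finite orbit under $\cS$. Apply Theorem \ref{growth}(ii).
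\end{proof}

In characteristic $p$, Corollary \ref{etale} covers all \'etale polynomial self-maps of affine $n$-space that extend to endomorphisms of $\bP^n$ of degree greater than one. These maps are wildly ramified at infinity. Already for $n=1$, they are excluded from \cite[Theorem 1.4]{BHPT}.

\section{Further directions}\label{further}

Two things separate our results from a full answer to \cite[Question 7.2]{BHPT}. The first concerns semigroups that are not left reversible.

\begin{quest}
Let $\cS$ be a finitely generated semigroup of separable polarized endomorphisms of a normal projective variety over a finite field, with no free subsemigroup. Must $\cS$ have an orbit at whose points all its generators are \'etale?
\end{quest}

By Lemma \ref{specialize} and Theorem \ref{growth}(ii), a positive answer would give the growth dichotomy for all finitely generated semigroups of separable polarized maps, over all fields. Our construction of such an orbit uses left reversibility to show that minimal invariant sets are permuted.

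The second concerns inseparability.

\begin{quest}
Does Theorem \ref{main} hold for inseparable polarized endomorphisms?
\end{quest}

An inseparable map is \'etale nowhere. Moreover, the function $c$ of Section \ref{linear-sec} need not increase along inseparable extensions, so the length function would need a different definition.

\end{document}
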